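\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\II}{I\negmedspace I}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title[The two sides of a minimal hypersurface]
{The two sides of a minimal hypersurface in nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be a compact connected embedded 2-sided minimal hypersurface in a closed manifold $M$ of nonnegative Ricci curvature. An elementary proof is given of the dichotomy of Choe and Fraser: either $M$ is a Riemannian mapping torus of $\Sigma$, or $\Sigma$ separates $M$ and carries the fundamental group of each side, the sides being handlebodies in dimension three. The second alternative needs one correction, since a side can be a twisted product, and we determine exactly when each of its conclusions holds. The proof pushes $\Sigma$ to one side until it becomes strictly mean convex or its collar closes up. It needs no maximum principle, splitting theorem or passage to a covering space, and in dimension three it needs neither the Loop Theorem nor the Poincar\'e conjecture.
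\end{abstract}

\maketitle

\section{introduction}

A simple closed geodesic cuts a round sphere into two disks and a flat torus into a cylinder, and it can cut a flat Klein bottle into two M\"obius bands. By the Gauss--Bonnet theorem no other pieces arise on a closed surface of nonnegative curvature. In higher dimensions Frankel \cite{F} used the second variation of arc length to show that a compact minimal hypersurface $\Sigma$ in a closed manifold $M^n$ of positive Ricci curvature carries all of $\pi_1(M)$. Lawson \cite{L} applied the argument to each side of $\Sigma$.

When the Ricci curvature is only nonnegative, the second variation may vanish. This case was studied by Meeks, Simon and Yau \cite{MSY} for $n=3$, and by Galloway \cite{G} in all dimensions. Choe and Fraser \cite[Theorem 2.5]{CF} stated the following dichotomy for a connected embedded 2-sided $\Sigma$. If $\Sigma$ does not separate, it is totally geodesic and $M$ is isometric to a mapping torus. If it separates $M$ into $D_1$ and $D_2$, then the maps $\pi_1(\Sigma)\to\pi_1(\bar D_j)$, $\pi_1(\Sigma)\to\pi_1(M)$ and $\pi_1(D_j)\to\pi_1(M)$ are surjective, and for $n=3$ both sides are handlebodies.

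As the Klein bottle shows, the second assertion is not true without an exception: a side may be a twisted product, the analogue of a flat M\"obius band (Remark \ref{example}). The exception is not new; see \cite{MSY}, \cite{G}, and the recent work of Antonelli, Li and Sweeney \cite[Corollary 1]{ALS}.

The shortest earlier proof known to us of the corrected dichotomy has three steps. First one passes, as in \cite{G} and \cite{ALS}, to a possibly noncompact cover with disconnected boundary. Then one proves that this cover is a product. That is the theorem of Ichida \cite{I} and Kasue \cite{K}, which rests, like the arguments in \cite{PW} and \cite{CF}, on Laplacian comparison and the strong maximum principle for a sum of distance functions. Hang and Wang \cite{HW} gave a short proof of its compact case by Reilly's formula, which settles the nonseparating alternative; see \cite{IPR} for that method on noncompact domains. Finally, for $n=3$, one deduces from surjectivity that the sides are handlebodies. This takes the Loop Theorem and also the exclusion of fake balls, hence the Poincar\'e conjecture or a substitute such as the minimal surface theory of \cite{MSY}.

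In this paper we dispose of the borderline case at the outset, while everything is still smooth and embedded (Lemma \ref{collar}). Move $\Sigma$ through its parallel hypersurfaces. If one of them is not minimal, a small perturbation makes it strictly mean convex. Otherwise they sweep out a product, and at its first self-contact this product closes up into a mapping torus or a twisted product, simply because tangent totally geodesic hypersurfaces coincide. What remains is a strictly mean convex domain, where the original argument of Frankel and Lawson applies (Lemma \ref{path}). These two lemmas give all the statements on rigidity and fundamental groups (Theorem \ref{main}). Strict mean convexity also lets us write down a Morse function (Lemma \ref{morse}). It yields the handlebodies with no 3-manifold topology, and a handle decomposition in every dimension.

The ingredients are classical. The monotonicity of the mean curvature of parallel hypersurfaces, with its equality case, is used for instance in \cite[Lemma 2.1]{ER}, and perturbing weak mean convexity to strict is a standard device. Lemma \ref{morse} is essentially a case of a theorem of Wu \cite{W}; see also Sha \cite{S}. We prove it by a variant of Richberg's patching argument \cite{R}. Our contribution is the reduction of the whole theorem to the strict case. Apart from the variation formulas recalled below, we quote only the solvability of Poisson's equation on a closed manifold, van Kampen's theorem and basic Morse theory.

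\section{collars}

Throughout, $M$ is a closed connected Riemannian manifold of dimension $n\geq2$ with $\Ric\geq0$, and $\Sigma\subset M$ is a closed connected embedded 2-sided minimal hypersurface. For a hypersurface with unit normal $\nu$ we set $\II(v,w)=\langle\nabla_vw,\nu\rangle$ and $H=\operatorname{tr}\II$. On the boundary of a domain $\nu$ points inward, so that a Euclidean ball has $H>0$. When a hypersurface moves with velocity $u\nu$, its metric and mean curvature vary by
\begin{equation}\label{variation}
g'=-2u\,\II,\qquad H'=\Delta u+\bigl(|\II|^2+\Ric(\nu,\nu)\bigr)u.
\end{equation}

\begin{definition}
Let $\phi$ be an isometry of $\Sigma$, let $a>0$, and give $\Sigma\times[0,a]$ the product metric. Its quotient by $(x,a)\sim(\phi(x),0)$ is a {\it mapping torus}. If $\phi$ is an involution without fixed points, its quotient by $(x,a)\sim(\phi(x),a)$ is a {\it twisted product}. Both are smooth Riemannian manifolds, in which we identify $\Sigma$ with $\Sigma\times\{0\}$. The first is closed and the second has boundary $\Sigma$.
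\end{definition}

\begin{lemma}\label{collar}
For either choice of the unit normal $\nu$ of $\Sigma$, one of the following holds.
\begin{enumerate}
\item[(i)] $M$ is a mapping torus of $\Sigma$.
\item[(ii)] $\Sigma$ separates $M$, and the closure of the side into which $\nu$ points is a twisted product.
\item[(iii)] On the side of $\nu$ there is an embedded collar $\Sigma\times[0,1]$ of $\Sigma=\Sigma\times\{0\}$ whose other end has $H>0$ for the normal pointing out of the collar.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $F(x,t)=\exp_x(t\nu(x))$, and let $T$ be the supremum of the $t>0$ for which $F$ embeds $\Sigma\times[0,t]$. By \eqref{variation} with $u=1$, the hypersurfaces $\Sigma_t=F(\Sigma\times\{t\})$, $0\leq t<T$, satisfy $\partial_tH\geq|\II|^2$. In particular $H\geq0$.

Suppose that some $\Sigma_t$ is not minimal, so that the average $\bar H$ of its mean curvature $H$ is positive. Solve $\Delta u=\bar H-H$ on $\Sigma_t$, and add a constant to make $u\geq0$. By \eqref{variation}, the mean curvature of the graph $\{F(x,t+\varepsilon u(x))\}$ is at least
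\[
(1-\varepsilon)H+\varepsilon\bar H-O(\varepsilon^2),
\]
which is positive for small $\varepsilon>0$. This gives (iii).

Suppose instead that every $\Sigma_t$ is minimal. Then $\II=0$ on each of them, so $F^*g=g_\Sigma+dt^2$ for $0\le t<T$. As $M$ has finite volume, $T<\infty$. By continuity $F$ is a local isometry on all of $C=\Sigma\times[0,T]$. It is not injective on $C$, or else it would embed a longer cylinder.

Call two distinct points of $C$ {\it partners} if they have the same image. Since $F$ is injective on $\Sigma\times[0,T)$, one of any two partners has $t=T$. For the same reason, $dF$ maps the open cones of vectors pointing into the interior of $C$ at two partners to disjoint sets. So both partners lie on $\partial C$, and these two sets are opposite half-spaces. In particular no point has two partners. Moreover the two sheets of $F(\partial C)$ are tangent, and being totally geodesic they coincide near the point of contact. Hence having a partner is an open condition on $\partial C$, and passing to the partner is a local isometry. The condition is also closed, because $C$ is compact and $F$ is locally injective.

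As $\Sigma$ is connected, every $(x,T)$ therefore has a partner $(\phi(x),t_0)$, with $t_0\in\{0,T\}$ independent of $x$. The map $\phi$ is an injective local isometry of $\Sigma$, hence an isometry, and if $t_0=T$ it is an involution without fixed points. The normal geodesics at two partners continue each other, so $F$ descends to an isometric embedding of the manifold obtained from $C$ by identifying partners. If $t_0=0$, this is a mapping torus whose image is open and closed in $M$, and we have (i). If $t_0=T$, it is a twisted product whose image is a compact domain with boundary $\Sigma$, and we have (ii).
\end{proof}

\section{mean convex domain}

In this section $\Omega\subset M$ is a compact connected domain with smooth nonempty boundary. Let $\gamma:[0,l]\to\Omega$ be a unit speed geodesic, and let $\gamma_s$ be a variation whose field $V$ is a parallel unit vector field normal to $\gamma$. With $K$ the sectional curvature, the second variation of length is
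\begin{equation}\label{length}
L''(0)=\langle\nabla_s\partial_s\gamma_s,\gamma'\rangle\Big|_0^l-\int_\gamma K(V,\gamma').
\end{equation}
An endpoint that moves in $\partial\Omega$, and at which $\gamma$ is orthogonal to $\partial\Omega$, contributes $-\II(V,V)$. An endpoint that moves along a geodesic of $M$ contributes nothing. The next lemma is the argument of Frankel \cite{F} and Lawson \cite{L}; compare \cite[Proposition 2.8]{FL}.

\begin{lemma}\label{path}
Suppose that $H\geq0$ on $\partial\Omega$ and $H>0$ on a component $S$ of $\partial\Omega$. Then $\partial\Omega=S$, and $\pi_1(S)\to\pi_1(\Omega)$ is surjective.
\end{lemma}

\begin{proof}
Call a path in $\Omega$ from $S$ to $\partial\Omega$ {\it essential} if it is not homotopic, with fixed endpoints, to a path in $S$. If the lemma fails, essential paths exist. Two sufficiently close paths from $S$ to $\partial\Omega$ are both essential or both inessential, so the Arzel\`a--Ascoli theorem gives a shortest essential path $\gamma:[0,l]\to\Omega$, with $l>0$.

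No intermediate point of $\gamma$ lies on $\partial\Omega$. For the part before such a point would be shorter, hence inessential, and so would end on $S$. The part after it would then be inessential too, and so would $\gamma$. Thus $\gamma$ is a geodesic, orthogonal to $\partial\Omega$ at both ends. Summing \eqref{length} over a parallel orthonormal frame normal to $\gamma$, we reach the contradiction
\[
0\leq-H(\gamma(0))-H(\gamma(l))-\int_\gamma\Ric(\gamma',\gamma')<0.\qedhere
\]
\end{proof}

The following lemma (compare \cite{W}, \cite{S}) is needed only for the statement on handlebodies.

\begin{lemma}\label{morse}
If $H>0$ on $\partial\Omega$, then $\Omega$ is built from handles of index at most $n-2$.
\end{lemma}

\begin{proof}
For a tangent hyperplane $P$, let $\Delta_Pf$ be the trace of $\Hess f$ on $P$. It suffices to find a smooth function $f$ on $\Omega$, constant on $\partial\Omega$ with positive outward derivative, such that $\Delta_Pf>0$ for all $P$. Indeed, a $C^2$-small perturbation in the interior then makes $f$ a Morse function with the same properties. Its Hessian is not negative definite on any hyperplane, so all its critical points have index at most $n-2$. In particular its maximum is attained exactly on $\partial\Omega$, and Morse theory \cite{Mi} gives one handle of index $\lambda$ for each critical point of index $\lambda$.

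Call a smooth function $\rho$ {\it admissible} at a point if there $\nabla\rho\neq0$ and $\Delta_P\rho<0$ for $P=(\nabla\rho)^\perp$. This is an open condition on the 2-jet of $\rho$. Let $d$ be the distance from $\partial\Omega$. Since $H>0$, $d$ is smooth and admissible on a collar $U_0=\{d\leq r_0\}\subset\Omega$. The function $\rho_0=2d-r_0/2$ is admissible there too, with $\rho_0<d$ on $\partial\Omega$ and $\rho_0>d$ on $\{d=r_0\}$.

We make a similar function near each interior point $p$. Let $\gamma:[0,l]\to\Omega$ be a shortest geodesic from $\partial\Omega$ to $p$. Extend $v\in T_pM$ to a field $V$ along $\gamma$ by parallel translation, with the component along $\gamma'$ multiplied by $t/l$. For small $v$ let $\rho(\exp_pv)$ be the length of the curve $t\mapsto\overline{\exp}_{\gamma(t)}V(t)$, where $\overline{\exp}$ belongs to an auxiliary metric that equals $g$ near $p$ and makes $\partial\Omega$ totally geodesic. (Length is measured with $g$.) This curve runs from $\partial\Omega$ to $\exp_pv$. So $\rho$ is a smooth function with $\rho\geq d$, $\rho(p)=d(p)$ and $\nabla\rho(p)=\gamma'(l)$. For $P=\gamma'(l)^\perp$, formula \eqref{length} gives
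\[
\Delta_P\rho=-H(\gamma(0))-\int_\gamma\Ric(\gamma',\gamma')<0.
\]
Hence $\rho$ is admissible on a small closed ball $U=\{\exp_pv:|v|\leq r\}$ in the interior of $\Omega$. Add $\varepsilon(2|v|^2-r^2)$ to $\rho$, with $\varepsilon>0$ so small that it stays admissible on $U$. Now $\rho<d$ at $p$ and $\rho>d$ on $\partial U$.

By compactness we can choose finitely many of these pairs $(U_i,\rho_i)$, including $(U_0,\rho_0)$, so that the sets $\{\rho_i<d\}$ cover $\Omega$. Let $\chi_i$ be a smooth function on $\Omega$, supported in $U_i$ and equal to $1$ on a relatively open neighborhood $W_i$ of $\{\rho_i\leq d\}$. There is $\delta>0$ such that $\rho_i\geq d+\delta$ on $U_i\setminus W_i$ for all $i$. We claim that for large $k$ we may take
\[
f=\sum_i\chi_i\,e^{-k\rho_i}.
\]
Near $\partial\Omega$ we have $f=e^{-k\rho_0}$, which has the required boundary behavior. Writing $\nabla^P$ for the component of the gradient in $P$, we have
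\[
\Delta_Pe^{-k\rho_i}=ke^{-k\rho_i}\bigl(k|\nabla^P\rho_i|^2-\Delta_P\rho_i\bigr).
\]
The hyperplanes over $U_i$ form a compact set, and $\Delta_P\rho_i<0$ wherever $\nabla^P\rho_i=0$. So the last factor exceeds a fixed $c>0$ for all large $k$. At a point $x$, the terms of $\Delta_Pf$ with $x\in W_i$ are therefore positive, and one of them is at least $cke^{-kd(x)}$. The remaining terms are $O(k^2e^{-k(d(x)+\delta)})$, uniformly in $x$ and $P$. Thus for large $k$
\[
\Delta_Pf\geq e^{-kd}\bigl(ck-O(k^2e^{-k\delta})\bigr)>0.\qedhere
\]
\end{proof}

\section{dichotomy}

It remains to put the lemmas together. All maps between fundamental groups below are induced by inclusion.

\begin{definition}
A {\it handlebody} is a compact connected 3-manifold built from handles of index $0$ and $1$; it need not be orientable. A {\it Heegaard surface} is one that divides a closed 3-manifold into two handlebodies. A component of $M\setminus\Sigma$ is {\it twisted} if its closure is a twisted product with boundary $\Sigma$.
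\end{definition}

\begin{theorem}\label{main}
Let $M^n$ be a closed connected Riemannian manifold with $\Ric\geq0$, and let $\Sigma\subset M$ be a closed connected embedded 2-sided minimal hypersurface.
\begin{enumerate}
\item[a)] If $\Sigma$ does not separate $M$, then $\Sigma$ is totally geodesic and $M$ is isometric to a mapping torus of $\Sigma$.
\item[b)] If $\Sigma$ separates $M$ into $D_1$ and $D_2$, then for $j=1,2$:
\begin{itemize}
\item $\pi_1(\Sigma)\to\pi_1(\bar D_j)$ is surjective if and only if $D_j$ is not twisted;
\item $\pi_1(D_j)\to\pi_1(M)$ is surjective if and only if the other side is not twisted;
\item $\pi_1(\Sigma)\to\pi_1(M)$ is surjective if and only if neither side is twisted.
\end{itemize}
\item[c)] In case {\rm b)}, if $D_j$ is not twisted then $\bar D_j$ is built from handles of index at most $n-2$. For $n=3$, $\Sigma$ is a Heegaard surface if and only if neither side is twisted.
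\end{enumerate}
\end{theorem}

\begin{proof}
a) Case (ii) of Lemma \ref{collar} is excluded by hypothesis. In case (iii), the closure of the complement of the collar would be a connected domain with two boundary components, one minimal and one with $H>0$, contrary to Lemma \ref{path}. So (i) holds.

b) Suppose that $D_j$ is not twisted. For the normal pointing into $D_j$ only case (iii) of Lemma \ref{collar} is possible. Removing the collar from $\bar D_j$ leaves a domain $\Omega_j$, diffeomorphic to $\bar D_j$, whose boundary has $H>0$. By Lemma \ref{path}, $\pi_1(\Sigma)\to\pi_1(\bar D_j)$ is surjective. The other two surjectivity statements follow, since $\pi_1(D_j)=\pi_1(\bar D_j)$ and, by van Kampen's theorem, the images of $\pi_1(\bar D_1)$ and $\pi_1(\bar D_2)$ generate $\pi_1(M)$.

Suppose that $D_j$ is twisted. Then $\bar D_j$ deformation retracts onto $\Sigma/\phi$, so the image of $\pi_1(\Sigma)$ is the kernel of a surjection $\pi_1(\bar D_j)\to\mathbb Z_2$. By van Kampen's theorem this extends to a surjection $\pi_1(M)\to\mathbb Z_2$ that vanishes on the fundamental group of the other side. This proves the three converses.

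c) Apply Lemma \ref{morse} to $\Omega_j$. A twisted product is not a handlebody, because the boundary of a handlebody carries its fundamental group.
\end{proof}

\begin{corollary}
Suppose that $\Sigma$ separates $M$. If $\Sigma$ is not totally geodesic, or $H^1(M;\mathbb Z_2)=0$, or $M$ is a flat torus, then all the maps in Theorem \ref{main} {\rm b)} are surjective, and for $n=3$ the surface $\Sigma$ is a Heegaard surface.
\end{corollary}

\begin{proof}
If a side is twisted, then $\Sigma$ is totally geodesic and $\pi_1(M)$ maps onto $\mathbb Z_2$. In a flat torus a totally geodesic $\Sigma$ is a subtorus, which does not separate.
\end{proof}

In particular the correction does not affect the uses made of the dichotomy in \cite{CF} for the three-sphere and for flat tori.

\begin{remark}\label{example}
Twisted sides occur in every dimension. Let $M$ be the quotient of the Riemannian product $\mathbb S^{n-1}\times(\mathbb R/2\pi\mathbb Z)$ by $(x,\theta)\mapsto(-x,-\theta)$, and let $\Sigma$ be the image of $\mathbb S^{n-1}\times\{\pi/2\}$. Then $\Sigma$ is a separating totally geodesic sphere in $M\cong\mathbb{RP}^n\#\mathbb{RP}^n$, and both sides are twisted. For $n\geq3$ we have $\pi_1(\Sigma)=0$, while $\pi_1(M)=\mathbb Z_2*\mathbb Z_2$. The proof in \cite{CF} misses this case where it passes from a product structure on the universal cover of $D_j$ to one on $M\setminus\Sigma$: a deck transformation may exchange the two boundary components.
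\end{remark}

\begin{remark}
Handlebodies in \cite{CF} are by definition subsets of $\mathbb R^3$. When $M$ is orientable, those in Theorem \ref{main} c) are orientable and hence of this kind. In general nonorientable ones must be allowed. In the mapping torus of a reflection of $\mathbb S^2$ that fixes the poles, the equator sweeps out a totally geodesic Klein bottle, which bounds a solid Klein bottle on each side.
\end{remark}

\end{document}
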